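\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\diag}{diag}
\title{Counting the Positive Fixed Points of Binary Belief Propagation:\\
Factorial Growth, Local Minima, and Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can the set of positive fixed points of belief propagation be
for an Ising model on $n$ spins? The known upper bound comes from counting
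complex fixed points and is $2^{(1/2+o(1))n^2}$ on the complete graph. We
show that, under a small random perturbation of the external fields, the
answer is $n^{\Theta(n)}$. For arbitrary couplings the mean number of
positive fixed points is at most a product of powers of the vertex degrees,
and the size of the perturbation enters only logarithmically. Conversely, a
ferromagnet on $4k$ spins can have $k!$ positive fixed points throughout a
unit box of fields. With $m\geq2n$ edges the extremal mean count is
$(m/n)^{\Theta(n)}$. Even the local minima of the Bethe free energy can be
superexponentially many. Finally, every graph carries a model whose number
of attracting fixed points is exponential in the number of vertices that
must be deleted to leave at most one cycle per component. For each connected
graph of bounded degree with at least two cycles, this determines the
logarithm of the worst-case count up to a constant factor, with no
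perturbation.
\end{abstract}

\noindent\textbf{Keywords.} belief propagation, Bethe free energy, Ising
model, positive solutions, smoothed analysis, B\'ezout bound, metastable
states

\noindent\textbf{MSC2020.} 82B20, 14P10, 62H22, 05C83, 68T37

\section{Introduction}

How large can the set of positive fixed points of belief propagation (BP)
be? These are the fixed points that describe probabilities. They are the
stationary points of the Bethe free energy \cite{yfw}, and they are the only
ones that the iteration can reach from positive messages. For binary
pairwise models on a graph $G$ of cycle rank $\nu$, Watanabe \cite{counting}
computed the generic number $Q(G)$ of complex fixed points and deduced that,
generically, at most $Q(G)-2^\nu+1$ are positive. The largest positive count
was left as an open question. On $n$ spins the gap is wide. The upper bound
is $2^{(1/2+o(1))n^2}$ for the complete graph, while disjoint copies of a
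bistable model give only an exponential lower bound.

We show that the order of growth lies strictly between these two, at
$n^{\Theta(n)}$, once the external fields are slightly perturbed. Thus BP can
have far more fixed points than the model has configurations, and yet on
dense graphs the positive fixed points are typically a vanishing fraction of
the complex ones. Sparse graphs behave differently. On every connected graph
of bounded degree with at least two cycles, a fixed power of $Q(G)$ is
attained by attracting fixed points.

One limitation should be stated at once. On dense graphs our upper bound
concerns the mean over a box of fields. It holds for all couplings and all
boxes, and it remains $n^{O(n)}$ for boxes of radius $\exp(-n^{O(1)})$. We do
not prove that it holds at every individual field.

\subsection{Three main results}

Let $G=(V,E)$ be a finite loopless multigraph with $n$ vertices, $m$ edges,
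degrees $d_i$, and maximum degree $\Delta$. For couplings $J\in\R^E$ and
fields $h\in\R^V$, the BP update of the message from $i$ to $j$ along the
edge $e$ is
\begin{equation}\label{eq:bp}
 z_{i\to j,e}\longleftarrow
 f_{J_e}\Bigl(h_i+\sum_{e'=li,\ e'\ne e}z_{l\to i,e'}\Bigr),
 \qquad
 f_J(x)=\frac12\log\frac{\cosh(x+J)}{\cosh(x-J)}.
\end{equation}
The argument of $f_{J_e}$ is the \emph{cavity field}. The real fixed points
of \eqref{eq:bp} are the positive roots $y=e^{2z}$ of \cite{counting}. We
call them \emph{positive fixed points} and write $N_+(J,h)$ for their number.
A fixed point is \emph{attracting} if the Jacobian of the simultaneous update
has spectral radius less than one. For $0<\delta\leq1$, define the mean count
\[
 \overline N_\delta(J,h^0)
 =\frac1{(2\delta)^n}\int_{h^0+[-\delta,\delta]^V}N_+(J,h)\,dh.
\]

\begin{theorem}[The order of growth]\label{thm:growth}
\leavevmode
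\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $G$, all $J$ and $h^0$, and every $0<\delta\leq1$,
\begin{equation}\label{eq:main}
 \overline N_\delta(J,h^0)\leq
 \prod_{i:\,d_i>0}30\,d_i^2\Bigl(2+\log\frac{d_i}{\delta}\Bigr).
\end{equation}
\item For every $k\geq1$ there are a simple graph with $4k$ vertices and
$k(k+11)/2$ edges, positive couplings, and a uniform field $h^0$ such that BP
has at least $k!$ nondegenerate positive fixed points at every
$h\in h^0+[-1,1]^V$.
\end{enumerate}
Consequently, the supremum of $\overline N_1$ over all models on simple
graphs with $n$ vertices lies between $n^{(1/4-o(1))n}$ and $n^{(2+o(1))n}$.
If the graphs have at most $m$ edges, where $n\geq20$ and
$2n\leq m\leq n^2/2$, the supremum is $(m/n)^{\Theta(n)}$.
\end{theorem}

The couplings do not appear on the right of \eqref{eq:main}, so the bound is
uniform in the temperature. The fixed points constructed for (ii) are saddle
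points of the Bethe free energy. The second theorem shows that
superexponential growth is not confined to saddles.

\begin{theorem}[Local minima]\label{thm:minima}
There are models on simple graphs with $n$ vertices whose Bethe free energy
has at least $(\log n)^{(1/4-o(1))n}$ nondegenerate local minima.
\end{theorem}

The third theorem concerns an arbitrary prescribed graph. Let $\tau_2(G)$ be
the least size of a set $X\subseteq V$ such that each component of $G-X$
contains at most one cycle. The state sum of \cite{counting} is
\[
 Q(G)=\sum_{S\subseteq E}\ \prod_{i\in V}\varphi(d_S(i)),\qquad
 \varphi(0)=1,\quad\varphi(d)=d-1\quad(d\geq1),
\]
where $d_S(i)$ is the degree of $i$ in $S$.

\begin{theorem}[Attractors on every graph]\label{thm:every}
There are absolute constants $c,C>0$ such that the following hold for every
$G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are couplings with $|J_e|\leq Cn$ and a field $h^0$ such that BP
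has at least $e^{c\tau_2(G)}$ attracting fixed points at every
$h\in h^0+[-1,1]^V$.
\item If $|J_e|\leq L$ for all $e$, then for every $h^0$ and $0<\delta\leq1$,
\[
 \overline N_\delta(J,h^0)\leq(1+2\Delta+2\Delta^2L/\delta)^{\tau_2(G)}.
\]
\item If $G$ is connected and $\nu\geq2$, then the maximum over $(J,h)$ of the
number of attracting fixed points, and the maximum of $N_+(J,h)$, both lie
between $Q(G)^{c/(3\Delta)}$ and $Q(G)$.
\end{enumerate}
\end{theorem}

For each simple graph, (i) and (ii) place the logarithm of the largest mean
count, with couplings bounded by $Cn$, between $c\tau_2$ and
$O(\tau_2\log n)$. Part (i) needs no short cycles. A cubic graph of
logarithmic girth contains only $O(n/\log n)$ disjoint cycles, but it has
$\tau_2\geq n/4$ and so supports $e^{\Omega(n)}$ attractors.

\subsection{A running example}

Give the six edges of $K_4$ a very large coupling. Its four spins then act
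as one. If $U$ is their common total field, the external field needed to
sustain it is $-2U$, the slope being the number of vertices minus the number
of edges. Now take $k$ such blocks, and join each pair by one edge of large
coupling $J$. Suppose that the block fields are well separated in $(0,2J)$,
list them in increasing order, and put $w_r=2J-U_r$. At a suitable uniform
external field, the BP equations reduce to
\[
 2w_r+w_1+\dots+w_{r-1}=2J\qquad(1\leq r\leq k).
\]
The solution $w_r=2^{1-r}J$ is consistent with the assumed order. Hence each
of the $k!$ orders produces a fixed point. At $k=41$ these already outnumber
the $2^{164}$ spin configurations.

\subsection{Related work}

Heskes showed that attracting fixed points are local minima of the Bethe free
energy \cite{heskes}. Watanabe and Fukumizu computed its Hessian and proved
convexity on graphs with at most one cycle \cite{zeta}, and Watanabe
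classified the signed graphs on which the fixed point is always unique
\cite{signed}. Fixed points have been enumerated numerically in
\cite{knoll,perugini}. The closest results are in \cite{counting} and its
sequel \cite{finite}. The sequel proves finiteness at all real parameters,
extends the algebraic upper bound to them, and studies the topology of the
solution set as the fields vary. We use two results of these papers, and only
for Theorem~\ref{thm:every}(iii):
\begin{align}
 N_+(J,h)&\leq Q(G)&&\text{for all real $J,h$ \cite[Section~3.4]{finite}},
 \label{eq:budget}\\
 Q(G)&\leq(4+2\sqrt2)^{\nu-1}+(4-2\sqrt2)^{\nu-1}
 &&\text{for connected $G$ \cite[Section~SM3.8]{counting}}.\label{eq:Qbound}
\end{align}

Several of our tools have precedents. Averaging over a small perturbation of
a worst-case input is the smoothed analysis of Spielman and Teng \cite{st}.
Polynomial approximation followed by B\'ezout's theorem bounds the coarse
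zeros of analytic maps in \cite{persistent}. We approximate in total
variation instead, which controls the mean number of all zeros on an unbounded
domain. The first-moment computation in Section~\ref{sec:every} is modeled on
the Tanaka--Edwards count of metastable states \cite{te}, and the subgraph used
there comes from Simonovits's proof of the Erd\H os--P\'osa theorem
\cite{simonovits}.

\subsection{Organization}

Section~\ref{sec:map} writes the BP equations in vertex coordinates.
Section~\ref{sec:upper} proves the two bounds on the mean count.
Section~\ref{sec:lower} constructs the factorial family and the local minima,
and Section~\ref{sec:every} constructs attractors on an arbitrary graph.

\section{The vertex field map}\label{sec:map}

\subsection{One edge}

We have $|f_J|\leq|J|$ and $|f_J'|\leq\tanh|J|<1$. Hence, for given
$u,v\in\R$, the equations
\[
 u=A+f_J(B),\qquad v=B+f_J(A)
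\]
have a unique solution $(A,B)$, and it is analytic in $(u,v)$. Put
$z_J(u,v)=f_J(B)$. The edge belief is the law on $\{\pm1\}^2$ proportional to
$\exp(J\sigma\sigma'+A\sigma+B\sigma')$. Its means are $\tanh u$ and
$\tanh v$. Let $\rho$ be its correlation coefficient. That $z_J$ can be found
from a quadratic equation is well known \cite{wt,counting}. We need the
following form of the solution.

\begin{lemma}[The edge message]\label{lem:edge}
We have $z_J(u,v)=\frac12\bigl(u-\arsinh x_J(u,v)\bigr)$, where
\begin{equation}\label{eq:x}
\begin{aligned}
 x_J(u,v)&=\cosh u\,(\cosh2J\tanh u-\sinh2J\tanh v)\\
 &=\frac{e^{2J}\sinh(u-v)+e^{-2J}\sinh(u+v)}{2\cosh v}.
\end{aligned}
\end{equation}
Moreover $\rho=f_J'(B)\cosh v/\cosh u$, $|\rho|\leq\tanh|J|$, and
\begin{equation}\label{eq:dz}
 \partial_uz_J=-\frac{\rho^2}{1-\rho^2},\qquad
 \partial_vz_J=\frac{\cosh u}{\cosh v}\,\frac{\rho}{1-\rho^2}.
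\end{equation}
\end{lemma}

\begin{proof}
Write $z=f_J(B)$, so that $2\cosh(B\pm J)=\gamma e^{\pm z}$ for some
$\gamma>0$. The normalizing constant of the edge belief is
$2\gamma\cosh(A+z)=2\gamma\cosh u$. Therefore
\[
 \cosh2J\tanh u-\sinh2J\tanh v
 =\E\bigl[\sigma e^{-2J\sigma\sigma'}\bigr]
 =\frac{\gamma e^{A-z}-\gamma e^{z-A}}{2\gamma\cosh u}
 =\frac{\sinh(u-2z)}{\cosh u}.
\]
This proves the formula for $z_J$. The second line of \eqref{eq:x} follows
from the addition formulas.

The derivative of $\E\sigma=\tanh(A+f_J(B))$ in $B$ is the covariance of the
two spins. This gives the formula for $\rho$. By symmetry
$\rho^2=f_J'(A)f_J'(B)$, which bounds $\rho$. Finally, differentiation of the
defining equations gives $dB=(dv-f_J'(A)\,du)/(1-\rho^2)$, and
$dz=f_J'(B)\,dB$ gives \eqref{eq:dz}.
\end{proof}

\subsection{The map and its Hessian}

It is convenient to allow a weight $\kappa_i\in\R$ at each vertex. The weights
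equal one unless others are specified. Define $\Phi:\R^V\to\R^V$ by
\begin{equation}\label{eq:Phi}
 \Phi_i(u)=\kappa_iu_i-\sum_{e=ij}z_{J_e}(u_i,u_j).
\end{equation}
At a fixed point of \eqref{eq:bp}, let $u_i$ be $h_i$ plus all messages
entering $i$. On each edge the two cavity fields are then the numbers $A,B$
above. Thus positive fixed points correspond bijectively to solutions of
$\Phi(u)=h$, as in \cite[Section~5]{counting}.

By \eqref{eq:dz}, $D\Phi=\mathsf CH\mathsf C^{-1}$, where
$\mathsf C=\diag(\cosh u_i)$ and $H$ is the symmetric matrix of the form
\begin{equation}\label{eq:H}
 H(y)=\sum_i\kappa_iy_i^2
 +\sum_{e=ij}\frac{\rho_e^2(y_i^2+y_j^2)-2\rho_ey_iy_j}{1-\rho_e^2}.
\end{equation}
In the magnetizations $\mu_i=\tanh u_i$, the Jacobian of $\Phi$ is
$\mathsf CH\mathsf C$. The Bethe free energy is strictly convex in each edge
belief at fixed magnetizations. After minimization over the edge beliefs, its
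gradient in $\mu$ is $\Phi-h$ \cite{zeta}, \cite[Section~2.1]{finite}. We call
a solution \emph{nondegenerate} if $\det H\ne0$. It is a nondegenerate local
minimum of the Bethe free energy exactly when $H$ is positive definite.

Writing $\Omega=\Phi^{-1}(h^0+[-\delta,\delta]^V)$, the area formula gives
\begin{equation}\label{eq:area}
 \overline N_\delta(J,h^0)=\frac1{(2\delta)^n}\int_\Omega|\det D\Phi(u)|\,du.
\end{equation}

\section{The mean number of positive fixed points}\label{sec:upper}

Eliminating the square roots in $\Phi$ costs a factor of two per edge, which
is the reason for the size of $Q(G)$ on dense graphs. We replace each square
root by a rational function instead. The replacement must be accurate on the
whole real line, because the couplings are arbitrary.

\subsection{Approximation in total variation}

\begin{lemma}\label{lem:approx}
For each integer $k\geq1$ there is an odd $C^1$ function $\psi_k$ on $\R$ with
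the following properties. On $[0,\infty)$, $e^{\psi_k}$ is a quotient of two
polynomials of degree at most $k$, both positive there. The error
$\mathcal E_k=\arsinh-\psi_k$ satisfies
\[
 \sup_\R|\mathcal E_k|\leq5^{1-k},\qquad
 \int_\R|\mathcal E_k'(x)|\,dx\leq2\cdot5^{1-k}.
\]
\end{lemma}

\begin{proof}
For $x=\sinh t\geq0$, put $y_+=e^t$, $y_-=-e^{-t}$, and
\[
 R(x)=\frac{y_+(1+y_+)^k-y_-(1+y_-)^k}{(1+y_+)^k-(1+y_-)^k}.
\]
Divide the numerator and the denominator by $y_+-y_-$. Both become positive
symmetric polynomials in $y_\pm$ of degree at most $k$. Since $y_++y_-=2x$ and
$y_+y_-=-1$, they are polynomials in $x$ of degree at most $k$. With
$q=(1+y_-)/(1+y_+)=e^{-t}\tanh(t/2)$, we have
\[
 \log R-t=\log(1+e^{-2t}q^k)-\log(1-q^k).
\]
The inequality $e^{2t}-4e^t+5>0$ says that $q<1/5$. The functions $q^k$ and
$e^{-2t}q^k$ are log-concave on $(0,\infty)$ and vanish at both ends, so each
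rises once and falls once. Hence $\log R-t$ vanishes at $t=0$ and has total
variation at most $2(1+\frac54)5^{-k}\leq5^{1-k}$. Take for $\psi_k$ the odd
extension of $\log R$.
\end{proof}

\subsection{A bound independent of the couplings}

\begin{proof}[Proof of Theorem~\ref{thm:growth}\textup{(i)}]
Isolated vertices do not affect the count, so we delete them. For $e=ij$ write
$x_{i,e}=x_{J_e}(u_i,u_j)$. Choose $k_i=1+\lceil\log_5(d_i/\delta)\rceil$, so
that
\begin{equation}\label{eq:ki}
 d_i5^{1-k_i}\leq\delta,\qquad k_i\leq2+\log(d_i/\delta).
\end{equation}
By Lemma~\ref{lem:edge},
\[
 \Phi_i=\Theta_i+\frac12\sum_{e\ni i}\mathcal E_{k_i}(x_{i,e}),\qquad
 \Theta_i=\Bigl(1-\frac{d_i}2\Bigr)u_i+\frac12\sum_{e\ni i}\psi_{k_i}(x_{i,e}).
\]
In particular $|\Phi_i-\Theta_i|\leq\delta/2$. On $\Omega$, each $\Theta_i$
therefore takes its values in an interval of length $3\delta$.

Given $S\subseteq V$ and an edge $e(i)\ni i$ for each $i\in S$, let
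$\Psi_{S,e}:\R^V\to\R^V$ have $i$th coordinate $x_{i,e(i)}$ for $i\in S$ and
$\Theta_i$ for $i\notin S$. Expanding the determinant in its rows gives
\begin{equation}\label{eq:expand}
 |\det D\Phi|\leq\sum_{S,e}|\det D\Psi_{S,e}|
 \prod_{i\in S}\tfrac12\bigl|\mathcal E_{k_i}'(x_{i,e(i)})\bigr|.
\end{equation}
We bound the number of regular preimages of a point under $\Psi_{S,e}$, away
from the null set on which some $x_{i,e}$ vanishes.

First we count the cells on which all the $x_{i,e}$ have fixed nonzero signs.
By \eqref{eq:x}, $x_{i,e}=0$ is a hyperplane in the coordinates $\mu$, and its
equation involves only the two ends of $e$. The number of regions of a central
arrangement is at most the number of linearly independent subsets of its
normals; this follows by deletion and restriction \cite{zaslavsky}. An
independent subset has a nonzero maximal minor, so its members can be assigned
to distinct coordinates that they involve. Coordinate $i$ is involved in at
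most $2d_i$ normals. Hence there are at most $\prod_i(1+2d_i)$ cells.

Now fix a cell and put $w_i=e^{u_i}$. Each $x_{i,e}$, for $e=ij$, is a
polynomial in $w$ of degree at most four divided by $w_i(1+w_j^2)$. An equation
$x_{i,e}=a$ thus has degree at most four. An equation $\Theta_i=a$ reads
\[
 w_i^{2-d_i}\prod_{e\ni i}\exp\psi_{k_i}(x_{i,e})=e^{2a}.
\]
On the cell, each factor of the product is a quotient of positive polynomials
in $w$ of degree at most $4k_i$. Clearing denominators gives an equation of
degree at most $4k_id_i+|2-d_i|\leq5k_id_i$. A regular preimage is a
nonsingular solution of the resulting polynomial system. By B\'ezout's theorem,
the number of regular preimages in all cells together is at most
\[
 B_S=4^{|S|}\prod_{i\notin S}5k_id_i\ \prod_{i\in V}(1+2d_i).
\]

Apply the area formula to $\Psi_{S,e}$. In the target, a coordinate $i\notin S$
ranges over an interval of length $3\delta$. A coordinate $i\in S$ ranges over
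$\R$ with the weight $\frac12|\mathcal E_{k_i}'|$, whose integral is at most
$5^{1-k_i}$. The integral over $\Omega$ of the $(S,e)$ term of
\eqref{eq:expand} is therefore at most
\[
 B_S\,(3\delta)^{n-|S|}\prod_{i\in S}5^{1-k_i}.
\]
Sum over the $d_i$ choices of each $e(i)$, using \eqref{eq:ki}, and then over
$S$. By \eqref{eq:area},
\[
 \overline N_\delta(J,h^0)\leq
 \prod_i(1+2d_i)\,\frac{15k_id_i\delta+4\delta}{2\delta}
 \leq\prod_i30k_id_i^2.\qedhere
\]
\end{proof}

\begin{remark}[Other field distributions]
A unimodal density bounded by $1/(2\delta)$ is at most three times a mixture of
uniform densities on intervals of length $2\delta$. For independent fields
with such densities, Gaussian fields in particular, the expectation of $N_+$
is therefore at most $3^n$ times the right side of \eqref{eq:main}.
\end{remark}

\subsection{A bound in terms of a deletion set}

When the couplings are bounded, only the vertices of a deletion set contribute.

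\begin{proof}[Proof of Theorem~\ref{thm:every}\textup{(ii)}]
Let $X$ attain $\tau_2(G)$. Orient $G-X$ so that every indegree is at most one,
and direct every remaining edge into $X$. Let $d_i^-$ denote the indegree.
Completing the square on each edge in \eqref{eq:H} gives
\[
 H(y)=\sum_{e=i\to j}\frac{(y_j-\rho_ey_i)^2}{1-\rho_e^2}
 +\sum_i(1-d_i^-)y_i^2.
\]
Let $\mathsf D$ be diagonal, with entry $d_i$ for $i\in X$ and zero otherwise.
Then $H+\mathsf D$ is a sum of nonnegative terms. It is positive definite.
Indeed, suppose that it vanishes at $y\ne0$, and choose $j$ maximizing $|y_j|$.
The coefficient of $y_j^2$ in the second sum, with $\mathsf D$ added, must be
zero. So $j$ is the head of an edge $e=i\to j$, and $y_j=\rho_ey_i$ contradicts
maximality.

It follows that $H+2\mathsf D$ is positive definite and
$-(H+2\mathsf D)\preceq H\preceq H+2\mathsf D$. Hence
$|\det H|\leq\det(H+2\mathsf D)$. The right side is the Jacobian determinant of
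$\Psi(u)=\Phi(u)+2\mathsf Du$. This map is injective, because in the
coordinates $\mu\in(-1,1)^V$ its Jacobian $\mathsf C(H+2\mathsf D)\mathsf C$ is
positive definite. Thus the integral in \eqref{eq:area} is at most the volume
of $\Psi(\Omega)$.

Since $|u_i-\Phi_i(u)|\leq d_iL$, the set $\Psi(\Omega)$ lies in a box with
side $2\delta$ for $i\notin X$ and side $2\delta+4d_i(\delta+d_iL)$ for
$i\in X$. Division by $(2\delta)^n$ gives the bound.
\end{proof}

\section{Strongly coupled clusters and superexponential growth}\label{sec:lower}

\subsection{Clusters as weighted vertices}

Partition $V$ into clusters $V_v$ inducing connected subgraphs. Call an edge
\emph{internal} if its ends lie in the same cluster. Let $\bar G$ be obtained
by deleting the internal edges and identifying each cluster to one vertex, and
put
\[
 \kappa_v=|V_v|-|E(G[V_v])|,\qquad \bar h_v=\sum_{i\in V_v}h_i.
\]
Fix the couplings of the remaining edges, and let $\bar\Phi,\bar H$ be the map
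\eqref{eq:Phi} and the form \eqref{eq:H} of the weighted graph $\bar G$. Give
every internal edge the coupling $J_*$.

\begin{lemma}[Cluster limit]\label{lem:cluster}
Suppose that $\bar\Phi(U)=\bar h$ has at least $M$ nondegenerate solutions for
every $h$ in a compact set. Then, for all sufficiently large $J_*$, BP on $G$
has at least $M$ nondegenerate positive fixed points for every $h$ in that set.
For a single $h$, if $\bar H$ is positive definite at the $M$ solutions, then
the fixed points can be taken to be nondegenerate local minima.
\end{lemma}

\begin{proof}
Put $\varepsilon=e^{-2J_*}$. Choose a root in each cluster, and write
$u_i=U_v+\varepsilon t_i$ for $i\in V_v$, with $t_i=0$ at the root. By the
second line of \eqref{eq:x}, on an internal edge $e=ij$ the function $x_{i,e}$
extends analytically to $\varepsilon=0$, with value $(t_i-t_j)/(2\cosh U_v)$.
Hence $\Phi$ is analytic in $(U,t,\varepsilon)$ across $\varepsilon=0$.

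Set $\varepsilon=0$, and replace the equation at each root by the sum of the
equations in its cluster. The two messages on an internal edge add up to $U_v$,
so these sums are the equations $\bar\Phi(U)=\bar h$. Given $U$, the equations
at the other vertices $i\in V_v$ prescribe the values of
\[
 \sum_{ij\ \mathrm{internal}}\arsinh\frac{t_i-t_j}{2\cosh U_v}.
\]
These expressions form the gradient of a function of the free coordinates $t$.
Since the cluster is connected, that function has a positive definite Hessian
and grows superlinearly. So the equations determine $t$ uniquely. The full
Jacobian is block triangular, and it is invertible whenever $D\bar\Phi(U)$ is.
The implicit function theorem in $(\varepsilon,h)$, followed by compactness,
proves the first assertion.

Follow one of these solutions as $\varepsilon\to0$. On an internal edge, the
two marginals of the belief tend to the same nondegenerate law, and its odds
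ratio $e^{4J_*}$ tends to infinity. Thus $\rho_e\to1$. The term of this edge in
\eqref{eq:H} equals
\[
 \frac{\rho_e}{1-\rho_e^2}(y_i-y_j)^2-\frac{\rho_e}{1+\rho_e}(y_i^2+y_j^2).
\]
Hence $H$ is the sum of two forms. The first consists of the squares
$(y_i-y_j)^2$ over internal edges, with coefficients tending to $+\infty$. The
second converges, and its limit restricts to $\bar H$ on the vectors that are
constant on clusters. If $\bar H$ is positive definite, then so is $H$ for
small $\varepsilon$.
\end{proof}

\subsection{Separated fields}

\begin{lemma}\label{lem:separated}
Let $L$ exceed a sufficiently large absolute constant. If $u$, $v$, $|u-v|$,
and $2J-\min(u,v)$ are all at least $L$, then
\[
 z_J(u,v)=J-(2J-v)\one_{\{v<u\}}+O(e^{-2L}).
\]
The gradient of the error in $(u,v)$ is also $O(e^{-2L})$, and the implied
constants are absolute.
\end{lemma}

\begin{proof}
For $v<u$ and $u<v$ respectively, write \eqref{eq:x} as
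\begin{align*}
 2x_J&=e^{2J+u-2v}\,
 \frac{1-e^{-2(u-v)}+e^{-2(2J-v)}-e^{-4J-2u}}{1+e^{-2v}},\\
 2x_J&=-e^{2J-u}\,
 \frac{1-e^{-2(v-u)}-e^{-2(2J-u)}+e^{-4J-2v}}{1+e^{-2v}}.
\end{align*}
Each exponential inside the relevant fraction is at most $e^{-2L}$, and the
prefactor has modulus at least $e^L$. For $x>0$ we have
$\arsinh x=\log2x+\log\frac12(1+\sqrt{1+x^{-2}})$. Thus $\arsinh x_J$ equals
$2J+u-2v$ in the first case and $u-2J$ in the second, up to an error that is
$O(e^{-2L})$ together with its gradient. Apply Lemma~\ref{lem:edge}.
\end{proof}

\subsection{One fixed point for every ordering}

\begin{proof}[Proof of Theorem~\ref{thm:growth}\textup{(ii)}]
Take $k$ disjoint copies of $K_4$ as clusters. Select one vertex in each, and
join the selected vertices pairwise by edges of coupling $J>0$. The graph has
$4k$ vertices and $6k+\binom k2=k(k+11)/2$ edges. The weighted graph $\bar G$
is $K_k$, with all weights $-2$. Put $h_i^0=-(k+1)J/4$. For
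$h\in h^0+[-1,1]^V$ we have $\bar h_v=-(k+1)J+\eta_v$ with $|\eta_v|\leq4$.

Choose any ordering of the clusters, label them $1,\dots,k$ accordingly, and put
$U_r^*=2J(1-2^{-r})$. The numbers $U_r^*$ are at distance at least $2^{1-k}J$
from each other and from $0$ and $2J$. Let $J\to\infty$ with $k$ fixed. By
Lemma~\ref{lem:separated}, for $y$ in any fixed ball,
\begin{align*}
 \bar\Phi_r(U^*+y)
 &=-2(U_r^*+y_r)-(k-1)J+\sum_{l<r}(2J-U_l^*-y_l)+o(1)\\
 &=-(k+1)J-2y_r-\sum_{l<r}y_l+o(1),
\end{align*}
where the error tends to zero in $C^1$. The linear part in $y$ is triangular
and invertible. For large $J$, the contraction principle therefore gives a
nondegenerate solution of $\bar\Phi(U)=\bar h$ at bounded distance from $U^*$,
uniformly in $\eta\in[-4,4]^k$. Different orderings give different solutions.
Lemma~\ref{lem:cluster} transfers all $k!$ of them to $G$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:growth}]
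For simple graphs, \eqref{eq:main} gives $\overline N_1\leq n^{(2+o(1))n}$.
Part (ii) with $k=\lfloor n/4\rfloor$, padded by isolated vertices, gives
$n^{(1/4-o(1))n}$.

With at most $m$ edges, \eqref{eq:main} and the inequality of arithmetic and
geometric means give
\[
 \overline N_1\leq\prod_i60(1+d_i)^3\leq60^n(1+2m/n)^{3n}.
\]
For the lower bound put $k=\min(\lfloor8m/n\rfloor-11,\lfloor n/4\rfloor)$.
Then $k\geq5$ and $k\geq2m/(5n)$. Take $\lfloor n/(4k)\rfloor$ disjoint copies
of the model in (ii), and add isolated vertices. There are at most
$n(k+11)/8\leq m$ edges, and the count is at least
$(k!)^{n/(8k)}=(m/n)^{\Omega(n)}$.
\end{proof}

\subsection{Local minima}

To obtain minima, we attach every $K_4$ block to a common set of reference
clusters. Each reference creates one stable level for a block. The references
are held in place by many edges to a rigid anchor, and the blocks can then be
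distributed among the levels in many ways.

\begin{proof}[Proof of Theorem~\ref{thm:minima}]
Let $k$ be large and let $N$ be a multiple of $k$. Put
\[
 L=2\log k,\qquad\Lambda=e^{(k+2)L},\qquad s=\lceil3k\Lambda^2\sqrt N\rceil.
\]
The weighted graph $\bar G$ has $N$ \emph{blocks} of weight $-2$. It also has
\emph{references} $r=1,\dots,k$ and two \emph{anchors} $a,b$, all of weight one.
Each block is joined to reference $r$ by an edge of coupling $J_r=(r+2)L/2$.
Each reference is joined to $a$ by $s^2$ parallel edges of coupling one. The
anchors are joined by two edges, of couplings $J_0$ and $-J_0$. We look for
solutions with $U_r=rL$ and $U_a=U_b=0$.

\emph{The levels.} If a block has field $\xi$, its coordinate of $\bar\Phi$ is
$F(\xi)-\sum_rJ_r$, where
\[
 F(\xi)=-2\xi+\sum_{r=1}^k\bigl(J_r-z_{J_r}(\xi,rL)\bigr).
\]
Let $I_r=[(r-\frac14)L,(r+\frac14)L]$. At its endpoints,
Lemma~\ref{lem:separated} applies with $L/4$ in place of $L$. Since
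$2J_l-lL=2L$ and $ke^{-L/2}=1$, it gives
\[
 F(\xi)=-2\xi+2L\,\#\{l:lL<\xi\}+O(1).
\]
So $F$ equals $-3L/2+O(1)$ at the left end of $I_r$ and $-L/2+O(1)$ at the right
end. For large $k$, it crosses the interval $(-11L/8,-5L/8)$ upward on every
$I_r$. This interval has length $3L/4$. The points of $\bigcup_rI_r$ at which
$|F'|<1/k$ have an image of measure at most $L/2$. Choose a value $F_0$ in the
interval and outside that image. Let $\xi_r$ be the first point of $I_r$ with
$F(\xi_r)=F_0$. Then $F'(\xi_r)\geq1/k$.

Place $N/k$ blocks at each $\xi_r$, call the resulting point $U$, and define
$\bar h=\bar\Phi(U)$. All blocks receive the same field $F_0-\sum_rJ_r$.

\emph{Positivity of $\bar H$ at $U$.} First restrict the form to $y_a=y_b=0$.
There are no entries between distinct blocks or between distinct references.
The diagonal entry of a block is some $F'(\xi_r)\geq1/k$. By
Lemma~\ref{lem:edge}, an entry between a block and reference $r$ has modulus at
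most $\cosh^2J_r\leq\Lambda$. On an edge from reference $r$ to $a$, the cavity
field $B$ at $a$ satisfies $|B|\leq1$, and so
\[
 \rho=\frac{f_1'(B)}{\cosh rL}\geq\frac{\tanh2}{2\Lambda}\geq\frac2{5\Lambda}.
\]
The diagonal entry of a reference is therefore at least $s^2/(7\Lambda^2)$.
Minimizing over the coordinate of one block subtracts at most
$k\Lambda^2(\sum_r|y_r|)^2\leq k^2\Lambda^2\sum_ry_r^2$. Since
$s^2/(7\Lambda^2)>Nk^2\Lambda^2$, the restricted form is positive definite.

The two edges between the anchors have $\rho=\pm\tanh J_0$. Together they add
$2\sinh^2J_0\,(y_a^2+y_b^2)$ to $\bar H$, and nothing else depends on $J_0$. For
large $J_0$ the whole form is thus positive definite.

\emph{The count.} Permutations of the blocks preserve the weighted model and
the field $\bar h$. Hence $\bar\Phi(U)=\bar h$ has at least
\[
 \frac{N!}{((N/k)!)^k}\geq\frac{k^N}{(N+1)^k}
\]
solutions at which $\bar H$ is positive definite.

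Realize $\bar G$ by a simple graph as follows. Each block is a copy of $K_4$,
each reference and the anchor $a$ is a path on $s$ vertices, and $b$ is a single
vertex. Each bundle of $s^2$ parallel edges becomes a complete bipartite graph
between two paths, and the two edges at $b$ end at different vertices of $a$.
There are $4N+(k+1)s+1$ vertices. By Lemma~\ref{lem:cluster}, the solutions
above become nondegenerate local minima.

Given a large $n$, take $k=\lfloor\log n/(20\log\log n)\rfloor$, and let $N$ be
the largest multiple of $k$ with $4N\leq n-n^{0.9}$. Then $\Lambda\leq n^{1/9}$
and $(k+1)s+1\leq n^{0.9}$, so isolated vertices bring the total to $n$. The
logarithm of the number of minima is at least
$N\log k-k\log(N+1)=(\frac14-o(1))n\log\log n$.
\end{proof}

\section{Attractors on every graph}\label{sec:every}

The plan is to find a minor of $G$ with $\Omega(\tau_2)$ vertices and large
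constant average degree, and to put a spin glass on it. Throughout this section
$D=2^{18}$. Let $\Gamma$ be a multigraph, now possibly with loops, carrying signs
$\epsilon_e=\pm1$ and fields $g_v$. For $\sigma\in\{\pm1\}^{V(\Gamma)}$ put
\[
 M_v(\sigma)=\sum_{e=vw}\epsilon_e\sigma_v\sigma_w,
\]
where a loop is counted twice. Call $\sigma$ \emph{frozen} if
$\sigma_vg_v+M_v(\sigma)\geq5/2$ for every $v$.

\subsection{Frozen configurations give attractors}

\begin{lemma}\label{lem:frozen}
Let $G'$ be a subgraph of $G$ with maximum degree at most four. Let $\Gamma$
arise from $G'$ by contracting disjoint trees $T_v$ that cover its vertices, and
suppose that $\Gamma$ has maximum degree at most $6D$. If some signs and fields
on $\Gamma$ have $M$ frozen configurations, then there are couplings of size
$O(n)$ on $G$ and a field $h^0$ such that BP has at least $M$ attracting fixed
points at every $h\in h^0+[-1,1]^V$.
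\end{lemma}

\begin{proof}
Truncating each $g_v$ to $[-6D-3,6D+3]$ keeps every frozen configuration frozen,
so we assume that this has been done. Let $\beta=C_0n$, where $C_0\geq4$ is a
large absolute constant. Use the coupling $\beta\epsilon_e$ on the edges of
$\Gamma$, the coupling $(12D+4)\beta$ on the tree edges, and zero on all other
edges. Let $h^0$ equal $\beta g_v$ at one vertex of each $T_v$ and zero
elsewhere. Edges of coupling zero have constant messages zero, and they add only
zero eigenvalues to the Jacobian. We discard them, leaving at most $4n$ messages.

Fix $h$ in the box and a frozen $\sigma$. Define messages $z^*$ as follows. The
message leaving $T_v$ along an edge $e$ of $\Gamma$ is
$\beta\epsilon_e\sigma_v$. The message along a tree edge $i\to j$ is the sum of
all fields and all incoming $\Gamma$-messages on the side of the tree containing
$i$. On a tree edge, the cavity field then equals the message, and its modulus
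is at most $(12D+3)\beta+n$. On an edge of $\Gamma$ leaving $T_v$, the cavity
field multiplied by $\sigma_v$ is at least
\[
 \beta\bigl(\sigma_vg_v+M_v(\sigma)-1\bigr)-n\geq5\beta/4.
\]
Thus every cavity field is at distance at least $\beta/4$ from $\pm J_e$. Now use
the identity
\[
 f_J(x)=\frac{|x+J|-|x-J|}2+\frac12\log\frac{1+e^{-2|x+J|}}{1+e^{-2|x-J|}}.
\]
The first term is $x$ for $|x|<J$, and it is $J\operatorname{sgn}x$ for
$|x|>|J|$. On the ball $\|z-z^*\|_\infty\leq1$, the BP update is therefore
\[
 z\longmapsto z^*+P(z-z^*)+r(z),\qquad
 \|r\|_\infty+\|Dr\|_\infty=O(e^{-\beta/2}).
\]
Here $P$ sends each tree message to the sum of its inputs and has zero rows for
the other messages.

The matrix $P$ is nilpotent. Paths in a forest are unique, so every entry of
$\sum_{l\geq0}P^l$ is zero or one. Hence $\|(\lambda I-P)^{-1}\|_\infty\leq4n$
for all complex $|\lambda|\geq1$. If $C_0$ is large, the map
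$z\mapsto z^*+(I-P)^{-1}r(z)$ is a contraction of the ball, and its fixed point
is a BP fixed point. The same resolvent bound shows that the Jacobian $P+Dr$ has
no eigenvalue with $|\lambda|\geq1$.

Two frozen configurations agree at every isolated vertex of $\Gamma$. If they
are distinct, their messages $z^*$ therefore differ by $2\beta$ on some edge, and
the two fixed points are distinct.
\end{proof}

\subsection{Random signs}

\begin{lemma}\label{lem:random}
Let $\Gamma$ be loopless, with $N$ vertices, maximum degree at most $6D$, and
$\ell\geq DN/4$ edges. Then some signs and fields have at least $e^{N/1024}$
frozen configurations.
\end{lemma}

\begin{proof}
Put $\lambda=2^{-12}$, so that $\lambda^2D=1/64$. Choose independent uniform
signs. Independently, choose variables $\tilde g_v$ with the symmetric law
$\Pr(\tilde g_v>-y)=\frac12(1+\tanh\lambda y)$, and put
$g_v=\lfloor\tilde g_v\rfloor+\frac12$. Since $M_v$ is an integer, the condition
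at $v$ is almost surely equivalent to $\sigma_v\tilde g_v+M_v>2$. For fixed
$\sigma$, the variables $Y_e=\epsilon_e\sigma_v\sigma_w$ are independent uniform
signs, and $M_v=\sum_{e\ni v}Y_e$. The expected number of frozen configurations
is therefore
\[
 Z=\E\prod_v\bigl(1+\tanh\lambda(M_v-2)\bigr).
\]
We have $\log(1+\tanh y)=y-\log\cosh y\geq y-y^2/2$ and $\sum_vM_v=2\sum_eY_e$.
Tilt the law by $\exp(2\lambda\sum_eY_e)$, and denote the new expectation by
$\E'$. The $Y_e$ remain independent and now have mean
$\tanh2\lambda\in[0,2\lambda]$. Jensen's inequality gives
\[
 \log Z\geq\ell\log\cosh2\lambda-2\lambda N
 -\frac{\lambda^2}2\sum_v\E'(M_v-2)^2.
\]
With $d_v$ the degree in $\Gamma$, we have
$\E'(M_v-2)^2\leq d_v+4\lambda^2d_v^2+4$ and $\sum_vd_v^2\leq12D\ell$. Also
$\log\cosh2\lambda\geq2\lambda^2-\frac43\lambda^4$. Hence
\[
 \log Z\geq\lambda^2\ell\Bigl(1-\frac43\lambda^2-24\lambda^2D\Bigr)-4\lambda N
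 \geq\frac{\lambda^2\ell}2-4\lambda N\geq\frac N{512}-\frac N{1024}.\qedhere
\]
\end{proof}

\subsection{Finding the minor}

\begin{lemma}\label{lem:subgraph}
There is a subgraph $G_0$ of $G$ with all degrees in $\{2,3,4\}$, with no
component a cycle, and with at least $\tau_2(G)$ vertices of degree at least
three.
\end{lemma}

\begin{proof}
Take $G_0$ maximal under inclusion with the first two properties, allowing the
empty graph. Let $X$ be its set of vertices of degree at least three. Suppose
that a component of $G-X$ has more than one cycle. Then it contains a connected
subgraph $B$ of cycle rank two and minimum degree at least two. Such a $B$ has
maximum degree three or four.

If $B$ is disjoint from $G_0$, we can add it, contrary to maximality. Otherwise
$B$ meets $G_0$, only at vertices of degree two in $G_0$. It is not contained in
$G_0$, because it has a vertex of degree at least three. Being connected, $B$ has
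an edge outside $G_0$ with an end in $G_0$. Starting from that end and along that
edge, walk in $B$ without backtracking until the walk reaches $G_0$ or repeats a
vertex. Adding this walk to $G_0$ preserves both properties, again contrary to
maximality. So $|X|\geq\tau_2(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}\textup{(i)} and \textup{(iii)}]
If $\tau_2(G)=0$, take $J=0$ in (i). Otherwise, give each vertex of $G_0$ a mass
equal to its degree minus two. The total mass is at least $\tau_2(G)$.

We divide $G_0$ into connected pieces. A component of mass less than $D$ is one
piece. In any other component, take a rooted spanning tree and repeatedly cut
off a minimal descendant subtree of mass at least $D$. Such a subtree has mass at
most $2+4(D-1)\leq4D$. When the remainder has mass less than $D$, merge it, if it
is nonempty, with an adjacent piece. The pieces of this component have masses in
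$[D,5D]$. The total number $N$ of pieces is thus at least $\tau_2(G)/(5D)$.

Contract a spanning tree of each piece. A piece of mass $w$ becomes a vertex of
degree $w+2\leq6D$. A piece that is a whole component acquires at least two
loops, since it is not a cycle.

Suppose first that at least $N/2$ vertices have two or more loops. Keep only
these vertices and their loops, with positive signs and zero fields. Then
$M_v\geq4$ always, and there are at least $2^{N/2}$ frozen configurations.
Otherwise more than $N/2$ vertices have at most one loop. Each of them has mass
at least $D$ and hence at least $D$ other edges. After the loops are deleted,
Lemma~\ref{lem:random} applies. In both cases there are at least $e^{N/1024}$
frozen configurations, and Lemma~\ref{lem:frozen} proves (i) with $c=2^{-31}$.

For (iii), the upper bound is \eqref{eq:budget}. Deleting $\tau_2$ vertices
removes at most $\Delta\tau_2$ edges and leaves a graph with no more edges than
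vertices. Hence $\nu-1=m-n\leq\Delta\tau_2$. For $\nu\geq2$, inequality
\eqref{eq:Qbound} gives $Q(G)\leq8^{\nu-1}\leq e^{3\Delta\tau_2}$. The lower
bound now follows from (i).
\end{proof}

\section*{Discussion}

The complex degree and the positive count respond to different features of the
graph. The first is exponential in the cycle rank. The logarithm of the largest
mean positive count is $\Omega(\tau_2)$ and $O(n\log\Delta)$. The two logarithms
have the same order on connected graphs of bounded degree with at least two
cycles, and they separate on dense graphs.

Three questions remain. The first is whether $N_+\leq n^{O(n)}$ holds on simple
graphs at every field. By \eqref{eq:main}, a counterexample could not keep its
fixed points throughout any box of radius $\exp(-n^{O(1)})$. The difficulty is to
bound the real zeros of sums of radicals in several variables. Such bounds are
known in one variable, while the polynomial bound in Maxwell's problem on point
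charges is a long-standing question \cite{radicals}. The second question is the
constant in the exponent, which Theorem~\ref{thm:growth} places between $1/4$ and
$2$. The third concerns dynamics. We do not claim that the minima of
Theorem~\ref{thm:minima} attract the BP iteration, and we do not know whether the
attracting fixed points can be superexponentially many.

\end{document}
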